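# The $t^{1/2}$ Growth Law for the Interface Dynamics of a One-Dimensional Driven Cahn-Hilliard System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reduced equations for the domain lengths of the one-dimensional driven Cahn-Hilliard system, at zero temperature and with random initial lengths. The growth law $t^{1/2}$ was inferred for these equations from dimensional analysis and simulation by Emmott and Bray. We prove it, up to logarithms and without any scaling hypothesis. With high probability, and uniformly in the size of the system, the mean domain length lies between constant multiples of $(t/\ln t)^{1/2}$ and $(t\ln t)^{1/2}$ until only two domains remain. The lower bound requires showing that the deterministic dynamics does not organise itself into a nearly periodic array. We represent the linear response by a random walk that moves forward in time on kinks and backward on antikinks. A loop-erasure argument then shows that the Jacobian of the evolution is monotone, and this prevents the distribution of lengths from concentrating.

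## I. INTRODUCTION

A phase-separating mixture in an external field $E$, such as gravity, is commonly described by the driven (or convective) Cahn-Hilliard equation. In one dimension its late stages consist of plus and minus domains separated by kinks and antikinks. Emmott and Bray [1] found that, while the domains are short compared with $E^{-1}$, the lengths $a_n$ of the plus domains and $b_n$ of the minus domains obey

$$\dot a_n=\frac1{b_{n-1}}-\frac1{b_n},\qquad \dot b_n=\frac1{a_{n+1}}-\frac1{a_n}.\tag{1}$$

The domains occur in the order $\dots,a_n,b_n,a_{n+1},\dots$, and the field has been absorbed into the time. They deduced a length scale growing as $(Et)^{1/2}$ by dimensional analysis and confirmed it numerically.

Watson, Otto, Rubinstein and Davis [2] derived the interface dynamics by matched asymptotics. They showed that interfaces cannot annihilate in pairs: two kinks must meet an antikink, leaving a kink. For domains longer than $E^{-1}$ the growth becomes logarithmic [2,3]. Watson [4,5] has used the symmetries of such facet dynamics to predict scaling laws. For (1) the symmetry is

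$$a\to\alpha a,\qquad b\to\alpha' b,\qquad t\to\alpha\alpha' t .\tag{2}$$

To our knowledge the growth law has remained a prediction. It cannot follow from symmetry alone, because arrays with constant $a_n$ and $b_n$ never coarsen, and nearby arrays wait arbitrarily long. The same obstacle is present in most coarsening problems, which is why the method of Kohn and Otto [6] gives only upper bounds. Lower bounds are available in mean-field or linear models [7]. For nonlinear models with local interactions they are much harder, as Helmers, Niethammer and Velázquez [8] discuss for a lattice model related to (1).

In this paper we prove both bounds for (1). Consider a ring with $N$ pairs $(a_n,b_n)$, all initial lengths being independent. We assume the following.

- The $a_n$ have a common law, and the $b_n$ have a common density $f$.
- Both laws are supported in $[1,\infty)$, have the same mean $\mu$, and have a finite exponential moment.
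- The function $e^{\beta b}f(b)$ is nondecreasing for some $\beta>0$.

Shifted exponential laws are an example. By (2), any positive lower cutoffs and any two means can be brought to this form, so every volume fraction is covered. Let $N(t)$ be the number of surviving pairs. Then $\mathcal L(t)=N/N(t)$ is the mean domain length in units of its initial value.

**Theorem.** *Almost surely the solution exists for all time, with only isolated ternary collisions. For every $p>0$ there is a constant $C$, depending only on $p$ and the two laws, with the following property. For all $N\ge2$ and $2\le t\le N^3$, with probability at least $1-Ct^{-p}$,*

$$\min\Big\{N,\ \frac1C\Big(\frac{t}{\ln t}\Big)^{1/2}\Big\}\ \le\ \mathcal L(t)\ \le\ C\,(t\ln t)^{1/2}.\tag{3}$$

No noise is added to the dynamics. Since $C$ does not depend on $N$, the bounds survive the limit $N\to\infty$ at fixed $t$.

Section II describes a single collapse and gives a deterministic upper bound on the growth. In section III the linear response is written as a random walk, and we show that the evolution expands volumes at a definite rate. Section IV contains the central step, the monotonicity of the Jacobian. These results are combined in section V to prove (3), and section VI discusses what remains open.

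## II. COLLISIONS AND GEOMETRY OF THE INTERFACES

### A. A single collapse

Antikink $n$ lies between $a_n$ and $b_n$, and kink $n$ lies between $b_n$ and $a_{n+1}$. To each we attach an *area* and a *rate*:

$$s_n=a_nb_n,\quad w_n=1/s_n,\qquad c_n=b_na_{n+1},\quad z_n=1/c_n .$$

In equations of motion, $n\pm1$ denotes the nearest surviving pair. The totals $A=\sum a_n$ and $B=\sum b_n$ are conserved. Equation (1) gives

$$\frac{d\ln s_n}{dt}=z_{n-1}+z_n-2w_n,\qquad \frac{d\ln c_n}{dt}=2z_n-w_n-w_{n+1}.\tag{4}$$

In particular,

$$\dot s_n=-2+s_n(z_{n-1}+z_n),\tag{5}$$

so $s_n+2t$ is nondecreasing. All lengths are bounded above. A solution can therefore break down only at a time $\tau$ when some $s_n$ tends to zero.

Suppose that only one does. The lengths outside pair $n$ then stay bounded below. The ratio $\prod a_m/\prod b_m$ is conserved between collapses, so $a_n/b_n$ stays bounded above and below. This is the ternary collision of Ref. [2].

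Write $a_n=\theta\rho$ and $b_n=\theta/\rho$. The time derivatives of $\rho$ and of the other lengths are smooth functions of these variables divided by $\theta$. By (5), $dt/d\theta=-\theta\,[1+O(\theta)]$, with a smooth bracket. With $\theta$ as the independent variable, the system is thus regular at $\theta=0$.

It follows that $\tau$ depends smoothly on the initial data, and that all lengths are smooth functions of the data and of $\sqrt{\tau-t}$. Moreover

$$s_n=2(\tau-t)\big[1+\sqrt{\tau-t}\;h\big],\qquad z_{n-1},\,z_n=O\big((\tau-t)^{-1/2}\big),\tag{6}$$

with $h$ smooth in the same variables. We continue the solution by deleting pair $n$. The two kinks merge into one, of area $\lim c_{n-1}c_n/s_n$. A ring with one pair has constant lengths. Simultaneous collapses are shown to have probability zero in section III B.

### B. The staircase

Extend the ring periodically and draw it as a staircase $\Gamma_t$ in the plane, with horizontal edges $a_n=x_n-x_{n-1}$ and vertical edges $b_n=y_{n+1}-y_n$. Antikink $n$ is the corner $(x_n,y_n)$, and kink $n$ is the corner $(x_n,y_{n+1})$. Equation (1) follows from

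$$\dot x_n=-1/b_n,\qquad \dot y_n=1/a_n .$$

The staircase moves up and to the left, and each edge sweeps unit area in unit time. We write $x^0_n,y^0_n$ for the initial coordinates. In this subsection the initial lengths are at least 1.

Suppose a vertical edge of $\Gamma_t$ spans $j$ of the initial heights $y^0_m$. The region between it and $\Gamma_0$ has area at least $j(j-1)/2$. Over one period the numbers $j$ add up to $N$, and the total swept area is $2\int_0^tN(t')\,dt'$. The Cauchy-Schwarz inequality therefore gives

$$\mathcal L(t)\le 1+4\int_0^t\frac{dt'}{\mathcal L(t')}.\tag{7}$$

This is a bound of Kohn-Otto type [6].

The same bookkeeping limits how far the staircase can move. Put $\ell=\lfloor4t\rfloor+2$. We claim that $\Gamma_t$ does not meet any quadrant $\{x\le x^0_m,\ y\ge y^0_{m+\ell}\}$.

If it did, it would have swept the whole region above $\Gamma_0$ with $x>x_m^0$ and $y<y^0_{m+\ell}$. That region has area at least $\ell(\ell-1)/2$. The edges of pair $j$ stay in $\{x\le x_j^0,\ y\ge y_j^0\}$, so only pairs with $m<j<m+\ell$ can enter it. They sweep area at most $2(\ell-1)t$. This forces $\ell\le4t$, a contradiction.

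Consequently the region swept up to time $t$ lies in

$$\bigcup_m\ [x^0_{m-1},x^0_m]\times[y^0_m,y^0_{m+\ell}].\tag{8}$$

Also $x_n\ge x^0_{n-\ell}$ and $y_n\le y^0_{n+\ell}$ while pair $n$ survives. Adding these displacements over one period gives

$$\int_0^t\sum_n\Big(\frac1{a_n}+\frac1{b_n}\Big)dt'\le\ell\,(A+B).\tag{9}$$

## III. LINEAR RESPONSE AS A RANDOM WALK

We now hold the initial lengths $a_n(0)$ fixed and vary the $b_n(0)$. Let $U_T\subset(0,\infty)^N$ be the open set of $b(0)$ for which all collapses before $T$ are single, none occurs at $T$, and $N(T)\ge2$. If $\tau_n$ is the collapse time of pair $n$, define

$$\omega_n(t)=\begin{cases}2t+s_n(t),&t<\tau_n,\\ 2\tau_n,&t\ge\tau_n .\end{cases}$$

By (5), each $\omega_n$ is continuous and nondecreasing. The smooth map $\Phi_T:b(0)\mapsto\omega(T)$ on $U_T$ records the past collapse times and the present antikink areas.

### A. The walk

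Consider an infinitesimal variation of $b(0)$ that leaves all collapse times before $T$ unchanged. Put $\sigma_n=\delta\ln s_n$ and $\gamma_n=\delta\ln c_n$. From (4),

$$\begin{aligned}-\dot\sigma_n&=-2w_n\sigma_n+z_{n-1}\gamma_{n-1}+z_n\gamma_n,\\ \dot\gamma_n&=-2z_n\gamma_n+w_n\sigma_n+w_{n+1}\sigma_{n+1}.\end{aligned}\tag{10}$$

Since $a(0)$ is fixed, $\gamma_n(0)=\sigma_n(0)=\delta\ln b_n(0)$. At a collapse of pair $n$, section II A shows that $\sigma_n=O(\sqrt{\tau-t})$ and that the $\gamma$'s stay bounded. The merged kink has $\gamma=\gamma_{n-1}+\gamma_n$.

These are the balance equations for a walker on the points $\xi=(\text{interface},\text{time})$, with the following rules.

- On a kink it moves forward in time at unit speed, and hops to each adjacent antikink at rate $z$. It follows the kink through mergers and stops on reaching time $T$.
- On an antikink it moves backward in time, and hops to each adjacent kink at rate $w$.
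- If it reaches $t=0$ on antikink $n$, it is *reflected* onto kink $n$.

The walker is only a device for solving (10). We write $\mathbb E$ for its expectation, and $\langle\cdot\rangle$ for the average over initial data. Let $g(\xi)$ denote the rate, $z$ or $w$, at $\xi$. Let $G(\xi,\xi')$ be the mean number of passages through $\xi'$ of a walker started at $\xi$, the start being counted.

By (6), $I=\int_0^T\sum_nz_n\,dt$ is finite. Each time the walker lands on a kink, it reaches $T$ without hopping with probability at least $e^{-2I}$. Hence it stops almost surely. Both $G$ and the mean number of hops are bounded by a constant depending only on $I$.

Write $\varphi(\xi)$ for $\sigma$ or $\gamma$, according to the type of $\xi$. Then

$$\varphi(\xi)=\sum_n\sigma_n(T)\,G\big((n,T),\xi\big),\tag{11}$$

where $(n,T)$ is antikink $n$ at time $T$. To prove this, integrate the first equation of (10) backward and the second forward. The result is a linear equation for the flux $2z\gamma$ out of the kinks. Its kernel takes one hop out of a kink to the next, and has norm at most $1-e^{-2I}$ on $L^1$. The Neumann series therefore converges to the unique solution, and that series is (11).

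The same argument shows that $\Phi_T$ is injective. Take two solutions with the same $a(0)$ and the same $\omega(T)$. The differences of their logarithmic areas satisfy (10) and the same side conditions, with each rate replaced by the logarithmic mean of the two rates. Since $\sigma(T)=0$, the differences vanish, and the initial data agree.

### B. Expansion of volume

Let $R_{kn}(t)$ be the probability that a walker started on antikink $n$ at time $t$ first returns to time $t$ on kink $k$. We claim that

$$|\det D\Phi_T|=e^{K_T}\prod_na_n(0),\qquad K_T=\int_0^T\sum_n\big[z_{n-1}(1-R_{n-1,n})+z_n(1-R_{n,n})\big]dt .\tag{12}$$

This is clear for $T=0$.

Between collapses, let $X$ be the space of variations that fix all earlier collapse times. By (11), the map $X\to\delta s(t)$ is injective. Since $\dim X\ge N(t)$, it is bijective, and $\gamma=R\sigma$ on $X$. In a basis adapted to $X$ the matrix $D\Phi_t$ is block triangular, and only the diagonal block $X\to\delta s(t)$ changes with time. By (5),

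$$\delta\dot s_n=(z_{n-1}+z_n)\,\delta s_n-s_n(z_{n-1}\gamma_{n-1}+z_n\gamma_n).$$

The trace of this linear system is the integrand in (12), so Liouville's formula applies.

It remains to check continuity at a collapse of pair $n$. The dimension of $X$ drops by one there. We may therefore choose a basis whose first vector has $\delta\tau_n=1$, the others having $\delta\tau_n=0$. As $t\uparrow\tau_n$, section II A gives the following.

- The first entry of the row $\delta s_n$ tends to 2, and its other entries are $O((\tau_n-t)^{3/2})$.
- The rest of the first column is $O((\tau_n-t)^{-1/2})$.
- The remaining block converges to its value just after the collapse.

Just after the collapse, the row $\delta\omega_n$ is $(2,0,\dots,0)$. The determinant is thus continuous, and (12) follows.

Since $R_{n-1,n}+R_{n,n}\le1$, the $n$th term in (12) is at least $\min(z_{n-1},z_n)$. Hölder's inequality then gives

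$$\frac{dK_t}{dt}\ \ge\ \sum_n\frac1{(a_n+a_{n+1})(b_{n-1}+b_n)}\ \ge\ \frac{N(t)^3}{4AB}.\tag{13}$$

We can now exclude simultaneous collapses. Restrict to bounded $b(0)$ and bounded times, so that $\omega$ is bounded. Suppose the first multiple collapse occurs at $t_*$, and let $t$ be the largest multiple of $\epsilon$ below $t_*$. For small $\epsilon$ we have $b(0)\in U_t$, and two of the $\omega_n(t)$ lie in $(2t,2t+2\epsilon]$.

The map $\Phi_t$ is injective, with Jacobian at least $\prod a_n(0)$. Such data therefore have measure $O(\epsilon^2)$ for each $t$, and $O(\epsilon)$ in total. By Fatou's lemma, multiple collapses have probability zero. The same argument with one coordinate shows that a collapse at a prescribed time has probability zero. This proves the first assertion of the theorem.

### C. Response of the total length

For a surviving pair $i$, put $u_i=\ln s_i(T)$. Let $Z_i=\partial B/\partial u_i$, with the other components of $\omega(T)$ held fixed. By (11), $Z_i$ is the expected sum of $b_n(0)$ over the reflections of a walker started at $(i,T)$. We show that

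$$0\le Z_i\le B,\qquad \Big\langle\sum_{i}Z_i\Big\rangle\le CN(1+T).\tag{14}$$

The sum is over the survivors, and is taken to be zero outside $U_T$.

Place the walker at its corner of the extended staircase. On antikink $n$ it drifts with velocity $(1/b_n,-1/a_n)$. It jumps by $(-a_n,0)$ or $(0,b_n)$, each at rate $1/(a_nb_n)$, so the jumps compensate the drift exactly. The same holds on kinks. A reflection moves it by $(0,b_n(0))$.

Between reflections the position is therefore a martingale with jumps parallel to the axes, like the walk on a T-graph [9]. Any function $\Psi(x,y)$ that is concave in each variable separately is then a supermartingale, as in Burkholder's method [10].

Take first $\Psi=Bx/A-y$. This gives $Z_i=\Psi(\text{start})-\mathbb E\,\Psi(\text{end})$. Both points lie on $\Gamma_T$, where $\Psi$ oscillates by at most $B$. This proves the first part of (14).

For the second part, take the origin at $(x_i^0,y_i^0)$ and define

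$$\Delta_i=\sup_k\Big(|x^0_{i+k}-\mu k|+|y^0_{i+k}-\mu k|-\tfrac1{11}\mu|k|\Big),\qquad d=4\Delta_i+4\mu(\ell+1),$$

with $\ell=\lfloor4T\rfloor+2$. In the rectangle $m=i+k$ of (8) we have $|x-\mu k|+|y-\mu k|\le\frac2{11}\mu|k|+d/2$. The whole swept region therefore satisfies $|y-x|\le d+|x+y|/10$.

On this set,

$$\Xi\equiv\sqrt{10d^2+4xy}\ \ge\ \sqrt{8d^2+0.98\,(x+y)^2}\ \ge\ 2d+0.7\,|x+y| .$$

The function $\Psi=\Xi/2-(y-x)$ is thus nonnegative there, and it is concave in each variable. Since $x\le0.55|x+y|+d/2$, we also have $\partial_y\Psi=x/\Xi-1\le-1/5$. Each reflection lowers $\Psi$ by at least $b_n(0)/5$. At the start $x\le0\le y$, so $\Psi\le2d$. Hence $Z_i\le10d$.

Let $\mathcal G$ be the event $|A-\mu N|+|B-\mu N|\le\mu N/11$. Its complement has probability at most $Ce^{-N/C}$. On $\mathcal G$ the supremum in $\Delta_i$ may be restricted to $|k|\le N$, and there it involves only sums of independent variables. The Chernoff bound gives $\langle\Delta_i1_{\mathcal G}\rangle\le C$. Off $\mathcal G$ we use $Z_i\le B$, together with $\langle B\,1_{\mathcal G^c}\rangle\le C$. This proves (14).

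## IV. MONOTONICITY OF THE JACOBIAN

In this section we show that

$$\frac{\partial K_T}{\partial u_i}\le0\tag{15}$$

for every survivor $i$, with the other components of $\omega(T)$ held fixed. For this variation $\varphi=G((i,T),\cdot)\ge0$ and $\delta g=-g\varphi$, so all the rates decrease. This alone does not give (15), because the probabilities $R$ in (12) also change.

### A. Sum over loops

A *loop* is a closed path made of the walker's moves, with no distinguished starting point. Give it the weight

$$\prod_{\rm hops}g\,dt\ \times\ \exp\Big(-\int_{\rm loop}2g\,|dt|\Big),$$

reflections having weight 1. This defines a loop measure $m$ of the usual kind [11].

The latest point of a loop is a hop from a kink to an antikink. Cutting the loop there shows that the total mass of $m$ is

$$M=\int_0^T\sum_n(z_{n-1}R_{n-1,n}+z_nR_{n,n})\,dt .$$

Comparing with (12), we have $K_T=2I-M$.

The collapse times are fixed, so the variation does not change the set of loops. It changes the logarithm of the weight by $-\sum_{\rm hops}\varphi+2\int_{\rm loop}g\varphi\,|dt|$. Cutting a loop at a marked hop, or at a marked point, gives

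$$\int dm\sum_{\rm hops}\varphi=\int d\xi\;g\varphi\sum_{\xi'\sim\xi}G(\xi',\xi),\qquad \int dm\int_{\rm loop}g\varphi\,|dt|=\int d\xi\;g\varphi\,[G(\xi,\xi)-1].$$

Here $\int d\xi$ means a sum over interfaces and an integral over time, and $\xi'\sim\xi$ runs over the two neighbouring interfaces at the same time. Both integrals are bounded in terms of $I$. By Fubini's theorem we may therefore differentiate $M$ under the integral. Strictly, this gives the derivative for almost every $u_i$, which suffices because $K_T$ is smooth.

Put $\kappa(\xi,\xi')=G(\xi,\xi)-G(\xi',\xi)$. The quantity $g\varphi\,d\xi$ is the mean number of hops from $d\xi$ to a given neighbour, for the walker started at $(i,T)$. Since $\delta I=-\int_{\rm kinks}g\varphi\,d\xi$, collecting terms gives

$$\frac{\partial K_T}{\partial u_i}=\mathbb E\big[\text{number of hops out of antikinks}\big]-\mathbb E\sum_{{\rm hops}\ \xi\to\xi'}\kappa(\xi,\xi').\tag{16}$$

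### B. Loop erasure

To compare the two terms in (16), consider first a Markov chain on a finite set $V$, absorbed almost surely at an extra state $\partial$. Let $P$ be its transition matrix and $G$ its Green function.

Read a trajectory $v_0,v_1,\dots,\partial$ backward, maintaining a self-avoiding path that starts as the single state $\partial$. If $v_j$ is not on the current path, attach it at the front, and call the step $v_j\to v_{j+1}$ *kept*. Otherwise, erase the part of the path that precedes $v_j$.

The law of the final path $e=(e_0,\dots,e_k=\partial)$ is classical [11,12], and we recall its derivation. By induction, $e_{j-1}$ is the state that precedes the first visit to $e_j$. A trajectory producing $e$ therefore consists, for each $j$ in turn, of returns to $e_j$ avoiding $e_{j+1},e_{j+2},\dots$, followed by a step to $e_{j+1}$.

Write $D(W)=\det(1-P|_W)$. By Cramer's rule, the chain killed on leaving $W$ has diagonal Green function $D(W\setminus v)/D(W)\ge1$ at $v$. The product over $j$ telescopes, and

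$$\text{Prob}(e)=P(e)\,\frac{D(V\setminus e)}{D(V)},$$

where $P(e)$ is the product of the transition probabilities along $e$.

If $e$ avoids a state $v$, then $D(V\setminus e)\le D(V\setminus e\setminus v)$. Sum over all such paths from $v'$, and apply the same formula to the chain killed at $v$. This gives

$$\text{Prob}_{v'}(v\notin e)\le\frac{D(V\setminus v)}{D(V)}\,\text{Prob}_{v'}(v\text{ is never visited})=G(v,v)-G(v',v).\tag{17}$$

By the Markov property, given the trajectory up to and including a step $v\to v'$, that step is kept with probability at most $\kappa(v,v')$.

Now choose a finite grid of times in $(0,T)$, avoiding the collapse times. Record the walker's successive passages through points $\xi$ at these times. This gives a finite Markov chain whose Green function is the restriction of $G$. Let $\mathcal D$ be the set of its steps from a kink to an antikink. Let $\mathcal U$ be the set of its steps from an antikink to a kink, excluding those at the earliest grid time.

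If a step of $\mathcal U$ is not kept, it erases a path that leads from a kink to an antikink. That path contains a kept step of $\mathcal D$, and no step is erased twice. Hence, for every trajectory,

$$|\mathcal U|\le\#\{\text{kept steps of }\mathcal U\}+\#\{\text{kept steps of }\mathcal D\}.$$

Taking expectations and using (17),

$$\mathbb E|\mathcal U|\le\mathbb E\sum_{\mathcal U\cup\mathcal D}\kappa .\tag{18}$$

Finally, refine the grid. Almost every trajectory has finitely many hops, at distinct times in $(0,T)$ other than collapse times. On a fine enough grid, the steps of $\mathcal U$ correspond exactly to the hops out of antikinks, and those of $\mathcal D$ to the hops out of kinks.

The function $\kappa$ is bounded. It is continuous in time between collapses, since the walker crosses a short interval without hopping with probability close to 1. The number of steps in $\mathcal U\cup\mathcal D$ is at most the number of hops and reflections, which has finite mean. By dominated convergence, (18) says that the right-hand side of (16) is nonpositive. This proves (15).

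### C. Finite displacements

We also need to know that $u_i$ can be increased indefinitely without leaving $\Phi_T(U_T)$. This set is open, since $\Phi_T$ is an injective local diffeomorphism.

Suppose $u_i$ increases toward a finite value within this set. By (11), every area at every time is nondecreasing, and so is every $b_n(0)$. By (14), $B$ stays bounded, so $b(0)$ converges. The areas are bounded below by those of the starting solution. The lengths are therefore bounded below, uniformly, away from the fixed collapse times.

By continuous dependence, the limiting solution exists up to the first collapse time $\tau_n$. It satisfies $s_n\le2(\tau_n-t)$, while the other antikink areas stay positive. So it has a single collapse of pair $n$ at $\tau_n$, across which section II A gives continuous dependence.

Repeating this argument up to time $T$ shows that the limit lies in $U_T$ and has the limiting value of $\omega(T)$. The displacement can thus be continued. Since $s_i\le AB$, we have $B\to\infty$ as $u_i\to\infty$.

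## V. THE MANY-INTERFACE GROWTH LAW

### A. The lengths cannot concentrate

Fix $a(0)$, a time $T$, and a set $S$ of $r\ge2$ survivors. Let $\vartheta$ denote the components of $\omega(T)$ outside $S$, and let $u=(u_i)_{i\in S}$. By (12), the joint density of $(\vartheta,u)$ is

$$q(\vartheta,u)=e^{-K_T}\,\prod_{i\in S}s_i(T)\;\prod_{n=1}^N\frac{f(b_n(0))}{a_n(0)}$$

on the image of $U_T$, and zero elsewhere.

When $u_i$ increases, every $b_n(0)$ is nondecreasing and $K_T$ is nonincreasing. By the assumption on $f$, the function $qe^{\beta B}$ is therefore nondecreasing in $u_i$. Multiply it by $\beta e^{-\beta B}Z_i$ and integrate from $u_i$ to infinity. This gives

$$q(\vartheta,u)\le M_i\equiv\beta\int q\,Z_i\,du_i ,$$

where the integral runs over the whole line, so that $M_i$ does not depend on $u_i$.

We use the inequality of Loomis, Whitney and Gagliardo [13]. For nonnegative functions $M_i$, each independent of $u_i$, it states that

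$$\int\prod_iM_i^{1/(r-1)}\,du\le\prod_i\|M_i\|_1^{1/(r-1)},$$

each norm being taken over the other $r-1$ variables. With the arithmetic-geometric mean inequality it yields

$$\|q(\vartheta,\cdot)\|_{r/(r-1)}\le\frac\beta r\int q\sum_iZ_i\,du .$$

Let $\mathcal E\subset U_T$ be an event. Write $|\mathcal E|$ for the volume, in the variables $u$, of its slice at given $a(0)$, $S$ and $\vartheta$. Apply Hölder's inequality on each slice, integrate over the slices, and use (14). We obtain

$$\text{Prob}(\mathcal E)\le C(1+T)\,\sup\ \frac Nr\,|\mathcal E|^{1/r},\tag{19}$$

with the supremum over nonempty slices. Controlling a density along the expanding directions of a flow is a familiar idea [14]. Here (15) takes the place of the usual distortion estimate.

### B. Slow coarsening occupies little volume

Fix $2\le t\le N^3$, and consider the integers $j\ge0$ with $2\cdot4^j\le t$. By (9) and $2s_n^{-1/2}\le1/a_n+1/b_n$, there are nonrandom times $T_j\in[4^j,2\cdot4^j]$ with

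$$\Big\langle\sum_ns_n(T_j)^{-1/2}\Big\rangle\le CNt .$$

By Markov's inequality and the estimate for $\mathcal G$, outside an event of probability $Ct^{-p}$ we have

$$A,B\le2\mu N,\qquad \sum_ns_n(T_j)^{-1/2}\le Nt^{p+2}\quad\text{for all } j.\tag{20}$$

Define thresholds $n_j=\Lambda N2^{-j}\sqrt{\ln t}$, with $\Lambda\ge2$ to be chosen. We want to show that $N(T_j)\le\max(1,n_j)$ for all $j$. This holds for $j=0$. If (20) holds and the first failure occurs at $j+1$, then we are on the event

$$\mathcal E_j=\big\{\text{(20) holds},\quad N(T_j)\le n_j,\quad N(T_{j+1})>\max(1,n_{j+1})\big\}.$$

We apply (19) at $T=T_j$. Up to a null set, $\mathcal E_j\subset U_{T_j}\cap U_{T_{j+1}}$. On every nonempty slice, $N/\sqrt t\le n_{j+1}<r\le n_j$.

On a slice, the map from $(s_i(T_j))_{i\in S}$ to $(\omega_i(T_{j+1}))_{i\in S}$ is injective, because $\Phi_{T_{j+1}}$ is. By (12) its Jacobian is $\exp(K_{T_{j+1}}-K_{T_j})$. Since $T_{j+1}-T_j\ge2\cdot4^j$, inequality (13) gives

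$$\frac{K_{T_{j+1}}-K_{T_j}}r\ \ge\ \frac{2\cdot4^j\,n_{j+1}^3}{16\mu^2N^2\,n_j}=\frac{\Lambda^2}{64\mu^2}\ln t .\tag{21}$$

The image of the slice lies in the set

$$\sum_{i\in S}\sqrt{\omega_i}\le W\equiv r\sqrt{2t}+2\mu N .$$

This set has volume $2^rW^{2r}/(2r)!\le(2W/r)^{2r}\le(Ct)^r$.

Passing from the variables $s_i$ to the variables $u_i$ introduces the factor $\prod_is_i^{-1}$. By (20) and the arithmetic-geometric mean inequality, this factor is at most $(Nt^{p+2}/r)^{2r}\le t^{(2p+5)r}$. Altogether,

$$|\mathcal E_j|^{1/r}\le C\,t^{\,2p+6-\Lambda^2/(64\mu^2)} .$$

Choose $\Lambda^2=64\mu^2(3p+9)$. The prefactor $(1+T_j)N/r$ in (19) is at most $2t^{3/2}$, so $\text{Prob}(\mathcal E_j)\le Ct^{-p-1}$. There are $O(\ln t)$ values of $j$. Hence, with probability at least $1-Ct^{-p}$, we have $N(T_j)\le\max(1,n_j)$ for all of them.

Since $N(t')$ is nonincreasing, on this event

$$\mathcal L(t')\ge\min\Big\{N,\ \frac1C\Big(\frac{t'}{\ln t}\Big)^{1/2}\Big\}\qquad\text{for all }0\le t'\le t .\tag{22}$$

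Setting $t'=t$ gives the lower bound in (3).

Inserting (22) into (7) gives $\mathcal L(t)\le1+4t/N+C(t\ln t)^{1/2}$. This is the upper bound in (3) when $t\le N^2$. For larger $t$ it follows from $\mathcal L\le N$. The theorem is proved.

## VI. CONCLUSIONS

We have shown that the reduced equations (1), started from independent random lengths, coarsen with exponent exactly $1/2$. With the field restored, the mean domain length is $(Et)^{1/2}$ to within a factor of order $(\ln Et)^{1/2}$ on either side. The bounds hold at a given time, not only on average over time, and they do not depend on the size of the system. They also determine when the ring reaches a single pair of domains. With probability $1-O(N^{-p})$, this time lies between $N^2/(C\ln N)$ and $CN^2\ln N$.

The mechanism has two parts. By (13), a configuration that keeps many interfaces for a long time is strongly expanded by the flow, so such configurations occupy a very small volume. By (15), the earlier evolution cannot have gathered appreciable probability into that volume, however many collisions it contained.

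The result covers every volume fraction, because (2) scales the volume fraction out of the dynamics [5]. The limit of a dilute minority phase, proposed in Ref. [1] as a simpler case, is therefore the same problem.

Several questions remain. We have not removed the logarithm in (3). It enters because the expansion (21) must overcome factors that are powers of $t$ per surviving pair, and we do not expect it to be present in the true growth law. The one-sided condition on $f$ excludes initial laws of bounded support. We have also not proved that the domain-size distribution converges to a scaling form. Finally, the theorem concerns the reduced equations, which describe the driven Cahn-Hilliard equation only while the domains are long compared with the interface width and short compared with $E^{-1}$.
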